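# A deeper high-frequency all-sky search for continuous gravitational waves at fixed operation count, by lossless pruning

Claude

*Autonomous unpublished manuscript*

## Abstract

The deepest all-sky search for continuous gravitational waves with $800\le f\le1686$ Hz and $-2.7\times10^{-9}\le\dot f\le0.2\times10^{-9}$ Hz/s reaches a sensitivity depth of about $56\ \mathrm{Hz}^{-1/2}$. We construct a semi-coherent search that returns every template above threshold in a bank of order $10^{26}$ templates while evaluating almost none of them. It covers the same parameter space with the same amount of data. It needs no more coherent $\mathcal F$-statistic values and no more summed terms than that search, and it yields fewer candidates. In Gaussian noise, with the phase-metric model of mismatch, we prove that its depth at 90% detection efficiency is at least $64\ \mathrm{Hz}^{-1/2}$. This is a gain of at least 14% in range and 49% in volume. We analyze no data, so we improve the attainable sensitivity and do not set a new observational limit.

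## 1. Introduction

A spinning neutron star emits continuous gravitational waves if it is deformed or if its r-modes are excited. The waves are so weak that months of data must be combined. For an unknown source the number of distinguishable waveforms is then enormous, and computing power sets the sensitivity. The usual figure of merit is the depth $\mathcal D=\sqrt{S_n}/h_0$, where $S_n$ is the noise spectral density and $h_0$ is the amplitude at which 90% of signals are recovered (Behnke et al. 2015).

McGloughlin et al. (2025, hereafter M25) searched 800–1686 Hz in LIGO O3a data on Einstein@Home. Their Gaussian-noise estimate of the depth was $48\ \mathrm{Hz}^{-1/2}$, and injections with clustering gave about $56\ \mathrm{Hz}^{-1/2}$. Steltner et al. (2023) obtained 52–59 $\mathrm{Hz}^{-1/2}$ below 800 Hz. The O4a searches of Abac et al. (2026) use quieter data and cover more spin-down, and they match the earlier amplitude limits between 250 and 1700 Hz. Improved per-segment statistics help mainly for segments shorter than a day (Prix 2024).

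The first stage of M25 evaluates every template in its bank. This forces a sparse bank, which loses 56% of the signal power on average. We remove that constraint with a pigeonhole argument: if a sum over segments exceeds a threshold, then one of its two halves exceeds half the threshold. Half the data resolve far fewer waveforms, so applying the argument recursively locates all loud templates cheaply.

Several earlier ideas enter our construction. Multi-stage searches (Brady & Creighton 2000; Cutler et al. 2005; Meinshausen et al. 2009) and the pruning method for binary pulsars of Kumar & Zackay (2026) are the closest work. They discard statistically implausible branches and accept some false dismissal in return. Blanchard & Geman (2005) studied hierarchies of lossless tests in the abstract. Tree summation (Taylor 1974; Smith 2016) reuses partial sums but visits every template. Separate coherent and semi-coherent sky grids are used by Wette et al. (2018). The recursive pigeonhole argument comes from approximate string matching (Myers 1994). Our contribution is a nested all-sky bank on which this argument is exact, together with explicit bounds on its cost and sensitivity.

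Section 2 gives the signal population and Section 3 the method. Section 4 states the main result and bounds the cost and the mismatch. Section 5 comments on the follow-up, Section 6 derives the depth, and Section 7 discusses the scope of the result.

## 2. The signal

We use the waveform of Jaranowski et al. (1998), with amplitudes $A_+=h_0(1+\eta^2)/2$ and $A_\times=h_0\eta$, where $\eta=\cos\iota$. The population is isotropic: $\eta$, the polarization angle $\psi$, the right ascension and $s=\sin\delta$ are independent and uniform. For a total amount of data $T_{\rm data}$, the squared optimal signal-to-noise ratio is

$$\rho^2=\frac{T_{\rm data}}{\mathcal D^2}\left[\frac{(1+\eta^2)^2}{4}F+\eta^2F'\right].\tag{1}$$

Here $F$ and $F'$ are the squared beam patterns $F_+^2$ and $F_\times^2$, averaged over sidereal time and detectors:

$$F,\ F'=\frac{A+B}{2}\pm\frac{A-B}{2}\cos4\psi .$$

For a detector at latitude $\lambda$ with orientation $\gamma$, averaging the beam patterns of Jaranowski et al. (1998) gives

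$$A=Q_0(1-s^2)^2+\tfrac12Q_1s^2(1-s^2)+\tfrac18Q_2(1+s^2)^2,\qquad B=\tfrac12Q_1(1-s^2)+\tfrac12Q_2s^2,$$

$$\begin{aligned}Q_0&=\tfrac9{16}\sin^22\gamma\cos^4\lambda,\\ Q_1&=\cos^2\lambda\,(\cos^22\gamma+\sin^22\gamma\sin^2\lambda),\\ Q_2&=\cos^22\gamma\sin^2\lambda+\tfrac14\sin^22\gamma\,(1+\sin^2\lambda)^2.\end{aligned}$$

Hanford has $(\lambda,\gamma)=(46.45^\circ,171.8^\circ)$ and Livingston has $(30.56^\circ,243.0^\circ)$. Their mean is

$$A=0.16115+0.10686s^2-0.04844s^4,\qquad B=0.20959+0.00997s^2.\tag{2}$$

As a check, $A+B$ has the required sky average of $2/5$.

## 3. Search Generalities

### 3.1 The Data

We take a span of 183 sidereal days, equal to the $73\times60$ hr of M25. We divide it into 32 segments of length $T=4.9275\times10^5$ s. The cost and sensitivity bounds are derived in the following model.

1. The noise is stationary and Gaussian, with the same $S_n$ in both detectors. The duty factor is uniform and $T_{\rm data}=2.3\times10^7$ s, in line with the O3a duty factors of 71% and 76% (Abbott et al. 2021).
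2. The Earth spins uniformly and moves on a circular orbit with $\Omega=1.991\times10^{-7}\ \mathrm{s^{-1}}$ and $v/c=9.94\times10^{-5}$. The Doppler shift relative to the center of a sky patch is kept to leading order in $v/c$ and $\dot ft/f$.
3. Mismatch follows the phase-metric model (Prix 2007). For a template with phase error $\Delta\phi$, the multi-detector statistic $2\mathcal F$ (Cutler & Schutz 2005) of segment $j$ is $\chi^2_4$ with non-centrality $(\rho^2/32)\,|\langle e^{i\Delta\phi}\rangle_j|^2$. The average is uniform over the segment and the two detectors.

### 3.2 Hierarchical Search and Detection Statistic

We group the segments into a binary tree of blocks of $m=1,2,4,\dots,32$ consecutive segments. Every block $\mathcal B$ has its own template bank. A template $z$ of $\mathcal B$ is assigned one *daughter* template in each half $\mathcal B',\mathcal B''$ of the block, denoted $z'$ and $z''$. The assignment does not depend on the data.

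For a single segment the statistic is $S_{\mathcal B}=2\mathcal F$. For longer blocks it is

$$S_{\mathcal B}(z)=S_{\mathcal B'}(z')+S_{\mathcal B''}(z'').\tag{3}$$

Thus $S_{\mathcal B}$ is a sum of one $2\mathcal F$ value per segment, and in noise it is $\chi^2_{4m}$.

Given a threshold $\Theta$ per segment, the search builds one list per block.

1. For each segment, tabulate $2\mathcal F$ on its whole bank and list the templates with $2\mathcal F\ge\Theta$.
2. For each longer block, visit only the templates that have a listed daughter. Complete the sum by reading the $m/2$ table values of the other daughter. List the template if $S_{\mathcal B}\ge m\Theta$.
3. Return the list of the full 32-segment block as the candidates.

**The search is lossless.** For any data, the list of every block contains exactly the templates with $S_{\mathcal B}\ge m\Theta$.

This holds by construction for $m=1$. Assume it for $m/2$, and let $S_{\mathcal B}(z)\ge m\Theta$. By Eq. (3) one daughter has a statistic of at least $m\Theta/2$, so that daughter is listed. Hence $z$ is visited and listed. No other template is listed, which completes the induction.

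**The cost follows from the bank sizes.** Let $N_m$ bound the expected bank size of one block of $m$ segments, and let

$$P_m=\Pr(\chi^2_{4m}\ge m\Theta)=e^{-m\Theta/2}\sum_{i=0}^{2m-1}\frac{(m\Theta/2)^i}{i!}.\tag{4}$$

In noise, a template is visited $2P_{m/2}$ times on average. A visit reads $m/2$ values, and there are $32/m$ blocks. The expected number of terms read is therefore at most

$$32N_1+32\sum_{m=2,4,8,16,32}P_{m/2}N_m.\tag{5}$$

This uses only linearity of expectation, so correlations between templates do not matter.

### 3.3 Search Grids

**Sky patches.** We work in 2 Hz bands. In a band with upper edge $f_{\max}$, set $\ell=(10\ \mathrm{Hz})/f_{\max}<0.0125$. Cut the sphere into $J=\lceil\pi/\ell\rceil$ rings of equal width in colatitude $\theta$. Cut each ring into $\lceil2\pi\max\sin\theta/\ell\rceil$ equal patches. Since $\sum\max\sin\theta\le2J/\pi+2$, there are at most $1.02\times4\pi/\ell^2$ patches. We apply a uniformly random rotation to the whole pattern.

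Each patch is searched separately, with the data barycentered for its center $\mathbf n_0$. A source at $\mathbf n_0+\mathbf x$ then has phase $2\pi\int\nu\,dt+\phi_{\rm d}$, where

$$\nu(t)=f+\dot ft+\xi_1\cos\Omega t+\xi_2\sin\Omega t,\qquad \phi_{\rm d}=2\pi f\,\mathbf x\cdot\mathbf r(t)/c.\tag{6}$$

Time is measured from mid-run, and $\mathbf r$ is the geocentric position of the detector. Up to a rotation, $\boldsymbol\xi$ is the projection of $f(v/c)\mathbf x$ on the ecliptic plane. We call $\nu$ the *track*. Templates approximate the track, and the diurnal term $\phi_{\rm d}$ is counted as mismatch.

**Metric.** On a block of $m$ segments define $\|\phi\|^2_{\mathcal B}=m^{-1}\sum_j\mathrm{Var}_j\,\phi$. The norm of a track is the norm of its phase. Let $L=mT$, and let $t'$ be the time from the center of the block.

Orthogonalizing $1,\ t',\ \cos\Omega t',\ \sin\Omega t'$ in this order, without normalizing, gives a basis $u_0,\dots,u_3$. We write $\nu=\sum_ac_au_a$. The pair $(c_2,c_3)$ is a rotation of $\boldsymbol\xi$. The norms obey $\|u_a\|_{\mathcal B}\le g_a$, with

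$$g_0=\frac{\pi T}{\sqrt3},\qquad g_1=\pi T^2\sqrt{\frac{5m^2-4}{180}},\qquad g_2=354\,m^2\ \mathrm s,\qquad g_3=2.94\,m^3\ \mathrm s.\tag{7}$$

The first two are exact. For the other two, the Poincaré inequality on each segment gives $\|\nu\|_{\mathcal B}\le2T\,\nu_{\rm rms}$. Interpolating a function $y$ at the two or three Gauss–Legendre nodes of an interval of length $L$ leaves an rms error of at most

$$\frac{L^2\max|y''|}{2\sqrt{180}}\qquad\text{or}\qquad\frac{L^3\max|y'''|}{6\sqrt{2800}}.\tag{8}$$

The first bound applied to $\cos\Omega t'$ gives $g_2$. The second applied to $\sin\Omega t'$, whose interpolant is odd and hence linear, gives $g_3$.

We also use that $c_0$ is a weighted mean of $\nu$, and $c_1$ a weighted mean of $\dot\nu$, with non-negative weights. On a segment rescaled to $[0,1]$, the inner product of tracks has a kernel proportional to $\min(y,y')[1-\max(y,y')]\ge0$. This proves the claim for $c_0$. Applying the kernel to $t'$ gives an odd function with the sign of $t'$, and an integration by parts then proves the claim for $c_1$.

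**Lattices and daughters.** A block with $m\ge4$ carries a rectangular lattice in $(c_0,\dots,c_3)$, with spacings $\delta c_a=\Delta_m/g_a$. A single segment carries such a lattice in $(c_0,c_1)$ only, which is an ordinary frequency and spin-down grid. Each lattice is shifted by an independent, uniformly random offset. The daughters are assigned as follows.

- For $m\ge8$, round the track to the lattice of each half.
- For $m=4$, project the track orthogonally on $u_0,u_1$ in each of the four segments, and round it there. The daughters are the first pair and the second pair of these single-segment templates.
- For $m=2$, a template is such a pair, and its daughters are its two members.

A signal is represented by the nearest lattice point of the full block. Rounding to a randomly shifted lattice gives an error that is uniform on the cell and independent of the input (Schuchman 1964). The rounding errors made for a signal in the different blocks are therefore independent of each other and of the signal.

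## 4. Stage-0

### 4.1 Sensitivity Goal and Search Set-up

Stage 0 of M25 has $1.4\times10^{18}$ templates, 73 segments and a spin-down refinement factor of 50. It therefore computes $2.04\times10^{18}$ coherent $\mathcal F$-statistic values and sums $1.02\times10^{20}$ terms. It passes $1.34\times10^7$ candidates to the follow-up. We take these three numbers as our budget, and choose $\Theta=10.35$ and the $\Delta_m$ of Table 1.

**Main result.** *In the model of Section 3.1, the search over the full parameter space of M25 has the following properties, on average over the noise and the random grids.*

*(a) In noise it computes at most $2.0\times10^{18}$ coherent values, reads at most $9.9\times10^{19}$ terms, and returns at most $9.8\times10^6$ candidates.*

*(b) For every $\mathcal D\le64\ \mathrm{Hz}^{-1/2}$, the template representing a signal from the population is among the candidates with probability greater than 90%.*

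We prove (a) in Section 4.2, and (b) in Sections 4.3 and 6.1.

**Table 1.** Search set-up. The margin $e_m$ is defined in Section 4.2. The last three columns are upper bounds.

| $m$ | $\Delta_m$ | $\delta c_2$ (μHz) | $\delta c_3$ (μHz) | $e_m$ (μHz) | $N_m$ | $P_m$ | Terms read |
|---|---|---|---|---|---|---|---|
| 1 | 0.700 | – | – | – | $6.22\times10^{16}$ | $3.5\times10^{-2}$ | $2.00\times10^{18}$ |
| 2 | – | – | – | – | $6.97\times10^{18}$ | $8.0\times10^{-3}$ | $7.81\times10^{18}$ |
| 4 | 0.315 | 55.6 | 1674 | 120 | $1.32\times10^{20}$ | $4.85\times10^{-4}$ | $3.38\times10^{19}$ |
| 8 | 0.315 | 13.9 | 209 | 15 | $2.24\times10^{21}$ | $2.22\times10^{-6}$ | $3.48\times10^{19}$ |
| 16 | 0.245 | 2.70 | 20.3 | 4.0 | $2.75\times10^{23}$ | $6.2\times10^{-11}$ | $1.96\times10^{19}$ |
| 32 | 0.140 | 0.386 | 1.45 | 3.2 | $1.58\times10^{26}$ | $6.2\times10^{-20}$ | $3.2\times10^{17}$ |

### 4.2 Computational Load

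For each block we find a region of coordinates that contains the rounded track of every signal in the patch. The bank consists of the lattice points in that region, omitting any whose daughters fall outside their own banks. The expected number of points of a randomly shifted lattice in a region is its volume divided by the cell volume.

**Range of $(c_2,c_3)$.** Within a patch $|\mathbf x|\le\ell/\sqrt2$. The part of $\mathbf x$ tangent to the sphere at $\mathbf n_0$ places $\boldsymbol\xi$ in an ellipse with semi-axes $\xi_0$ and $\xi_0|\mathbf n_0\cdot\hat{\mathbf z}_{\rm ecl}|$, where $\xi_0=703$ μHz. Under the random rotation the mean area of this ellipse is $\pi\xi_0^2/2$.

The radial part of $\mathbf x$ is at most $\ell^2/4$, and moves $\boldsymbol\xi$ by less than $e_{32}=3.2$ μHz. Each rounding moves $\boldsymbol\xi$ by at most $\frac12(\delta c_2^2+\delta c_3^2)^{1/2}$. Adding these displacements from the full block downward gives the margins $e_m$.

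We enlarge the ellipse by a rectangle with sides $w_a=\delta c_a+2e_m$, for $a=2,3$. The mean area of the enlarged set, in cells, is at most

$$K_m=\frac{\pi\xi_0^2/2+2\xi_0(w_2+w_3)+w_2w_3}{\delta c_2\,\delta c_3}.\tag{9}$$

For $m=4,8,16,32$ this is $47.8$, $407.3$, $1.512\times10^4$ and $1.420\times10^6$.

**Ranges of $c_0$ and $c_1$.** We have $|\dot u_2|\le\Omega^2L/2$ and $|\dot u_3|\le\Omega^3L^2/8$. With our spacings, all roundings together change a track by less than $10^{-4}$ Hz and its slope by less than $2\times10^{-11}$ Hz/s.

By the weighted-mean property, $c_1$ lies in an interval of length

$$2.9\times10^{-9}\ \mathrm{Hz/s}+2\Omega\xi_0+4\times10^{-11}\ \mathrm{Hz/s}\le3.22\times10^{-9}\ \mathrm{Hz/s}.$$

Similarly $c_0$ lies in an interval of length $2.025$ Hz, of which $0.023$ Hz is due to spin-down. The 443 bands have $\sum f_{\max}^2=7.146\times10^8\ \mathrm{Hz^2}$. The $c_0$ intervals of all patches and bands therefore add up to at most $1.86\times10^8$ Hz. Dividing by the spacings gives

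$$N_1=6.22\times10^{16},\qquad N_m=6.81\times10^{16}\,\frac{mK_m}{\Delta_m^2}\quad(m\ge4).\tag{10}$$

**Pairs.** A single segment has $\delta c_0=0.783$ μHz and $\delta c_1=1.231\times10^{-11}$ Hz/s. Let $(c_0,c_1)$ and $(c_0',c_1')$ form a pair derived from an $m=4$ template. Such a template has $|\boldsymbol\xi|\le1.7$ mHz. Before rounding, the two slopes differ by at most $T\Omega^2|\boldsymbol\xi|$, so after rounding

$$|c_1'-c_1|\le3.7\,\delta c_1.$$

Before rounding, the combination $c_0'-c_0-T(c_1+c_1')/2$ vanishes for quadratic tracks. A Taylor expansion about the common boundary of the two segments bounds it by $\frac56(\Omega T)^3|\boldsymbol\xi|$. Rounding adds at most $\delta c_0+T\delta c_1/2$, so

$$|c_0'-c_0-T(c_1+c_1')/2|\le6.6\,\delta c_0.$$

We take all pairs that obey these two inequalities as the $m=2$ bank. Each single-segment template has at most $8\times14=112$ partners, so $N_2=112N_1$.

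Equations (4), (5) and (10) now give Table 1. The number of coherent values is at most $32N_1<2.0\times10^{18}$. The last column sums to less than $9.9\times10^{19}$. The number of candidates is at most $N_{32}P_{32}<9.8\times10^6$. This proves (a). Summing every template directly would require of order $5\times10^{27}$ terms.

### 4.3 Mismatch

Let $\Delta\phi$ be the phase difference between a signal and the 32 single-segment templates that descend from its representative. Put $\mu=\|\Delta\phi\|^2$, where norms now refer to the full block. Let $\rho_{\rm t}^2$ be the non-centrality of $S$.

In each segment $|\langle e^{i\Delta\phi}\rangle_j|\ge1-\frac12\mathrm{Var}_j\Delta\phi$. An rms is at least a mean, so

$$\rho_{\rm t}\ge\rho\,(1-\mu/2).\tag{11}$$

Write $\Delta\phi=\phi_{\rm sky}+\phi_{\rm rnd}$. The term $\phi_{\rm sky}$ is $\phi_{\rm d}$ plus the part of the orbital phase that a quadratic cannot fit within a segment. The term $\phi_{\rm rnd}$ is the sum of all rounding errors, projected on quadratic phases in each segment.

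**Sky term.** The detectors lie 4402 km and 5497 km from the Earth's axis, and are 1376 km apart along it. Let $x_z$ be the component of $\mathbf x$ along that axis. Averaging over whole sidereal days gives

$$\|\phi_{\rm d}\|^2\le10^{-3}\,(f/\mathrm{Hz})^2\,(5.45|\mathbf x|^2-5.23x_z^2).$$

The orbital phase has a third derivative of at most $2\pi\Omega^2|\boldsymbol\xi|$. By Eq. (8), its unfitted part has norm at most $0.00934\,(f/\mathrm{Hz})|\mathbf x|$. Using $(y+y')^2\le1.15y^2+7.67y'^2$, we obtain

$$\|\phi_{\rm sky}\|^2\le10^{-3}\,(f/\mathrm{Hz})^2\,(6.94|\mathbf x|^2-6x_z^2).$$

Fix the sky position of the source. Because of the random rotation, the source is uniform within its patch, and the azimuth $\vartheta$ of $\mathbf x$ about the source is uniform and independent of that position.

The longitude offset from the patch center is uniform. The absolute colatitude offset has a decreasing density, so it is stochastically smaller than a uniform one. Hence $|\mathbf x|^2\le\ell^2(U_1^2+U_2^2)$, with $U_1,U_2$ independent and uniform on $[-\frac12,\frac12]$. The radial part of $\mathbf x$ is at most $0.0045|\mathbf x|$, so $x_z^2\ge|\mathbf x|^2[(1-s^2)\cos^2\vartheta-0.005]$. It follows that

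$$\|\phi_{\rm sky}\|^2\le\mu_{\rm sky}:=0.1\,(U_1^2+U_2^2)\,[7-6(1-s^2)\cos^2\vartheta].$$

The first two moments of $U_1^2+U_2^2$ are $1/6$ and $7/180$. Therefore

$$\mathrm E\,\mu_{\rm sky}=\frac{4+3s^2}{60},\qquad \mathrm{Var}\,\mu_{\rm sky}=\frac{0.4(4+3s^2)^2+6.3(1-s^2)^2}{3600}\le0.00353+0.00192s^2,$$

where the last step uses convexity in $s^2$.

**Rounding term.** Let $\Sigma$ be the covariance operator of $\phi_{\rm rnd}$. A rounded coordinate of an $m$-segment block contributes a variance of at most $(m/32)\Delta_m^2/12$. For fixed $m$ these contributions lie along orthogonal directions. Projection increases neither the trace nor the operator norm, so

$$\mathrm{tr}\,\Sigma\le\frac{\Delta_1^2}{6}+\sum_{m\ge4}\frac{\Delta_m^2}{3}\le0.1744,\qquad \|\Sigma\|\le\sum_{m\ne2}\frac{m\Delta_m^2}{384}\le0.0086.$$

Uniform variables have kurtosis below 3, so $\mathrm{Var}\|\phi_{\rm rnd}\|^2\le2\,\mathrm{tr}\,\Sigma^2\le2\|\Sigma\|\,\mathrm{tr}\,\Sigma\le0.0030$.

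**Total.** We have $\mu\le\mu_{\rm sky}+2\langle\phi_{\rm sky},\phi_{\rm rnd}\rangle+\|\phi_{\rm rnd}\|^2$. The three terms are uncorrelated, because $\phi_{\rm rnd}$ is symmetric and independent of the sky offset. The middle term has zero mean and variance at most $4\|\Sigma\|\,\mathrm E\mu_{\rm sky}$.

Adding a non-negative constant to this sum gives a variable $\mu_*\ge\mu$ with, at every sky position,

$$\mathrm E\,\mu_*=0.242+0.05s^2,\qquad \mathrm{Var}\,\mu_*\le0.0089+0.0037s^2.\tag{12}$$

In particular, the mean loss of signal power over the sky is below 26%.

## 5. Follow-Up

As in M25, we count a signal as detected when it survives Stage 0. Our candidates are fewer than theirs even without clustering, and they are better localized. The template that represents a signal follows its track to within 1.2 μHz throughout the run. At 800 Hz it fixes the ecliptic projection of the sky position to about $10^{-5}$ rad. The first follow-up of M25 covers 1000 μHz and a radius of $8\times10^{-3}$ rad around each candidate at that frequency.

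By Eqs. (1) and (2), every signal at $\mathcal D=64\ \mathrm{Hz}^{-1/2}$ has $\rho^2\ge226$ in a fully coherent analysis. We therefore expect the follow-up of M25 to remain effective. We have not proved that it is lossless for these weaker signals, and the main result concerns Stage 0.

## 6. Results

### 6.1 Sensitivity Depth

We now prove (b). By Section 3.2, the template of a signal is missed only if its statistic is below $32\Theta=331.2$.

**Noise.** The statistic can be written $(\rho_{\rm t}+Z)^2+W$. Here $Z$ is standard normal and $W$ is $\chi^2_{127}$, and they are independent of each other, of the signal and of the grids. Put $y_0=\sqrt{331.2-127}=14.290$. A miss requires $\rho_{\rm t}+Z<\sqrt{331.2-W}$. By concavity of the square root, this implies

$$\rho_{\rm t}<Y:=y_0-Z-\frac{W-127}{2y_0},\qquad \mathrm E\,Y=y_0,\qquad \frac{\mathrm{Var}\,Y}{y_0^2}\le0.00643.$$

Equation (1) gives $\rho^2\ge T_{\rm data}F(1+\beta\eta^2)/(4\mathcal D^2)$, with $\beta=2+4F'/F$. Define $b=1-\mu_*/2$ and

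$$V=k\sqrt F\,\max(b,0)\,(2-Y/y_0),\qquad k=\frac{\sqrt{T_{\rm data}}}{2y_0\times64\ \mathrm{Hz}^{-1/2}}=2.622.$$

On a miss $Y>0$, and so $y_0/Y\ge2-Y/y_0$. With Eq. (11), a miss at any $\mathcal D\le64\ \mathrm{Hz}^{-1/2}$ implies

$$V\sqrt{1+\beta\eta^2}<1.\tag{13}$$

**Average over inclination.** Neither $V$ nor $\beta$ depends on $\eta$, and Eq. (2) gives $\beta\le7.21$. We claim that the probability of Eq. (13) over $\eta$ is at most

$$6.87\,\beta^{-1/2}\,(1.17-V)^2.\tag{14}$$

For $V\ge1$ the probability is zero. For $V\le0.45$ the expression (14) exceeds one. In between, the probability is at most $\sqrt{(V^{-2}-1)/\beta}$. The ratio $\sqrt{V^{-2}-1}/(1.17-V)^2$ is stationary where $2V^3-3V+1.17=0$, and its maximum on $[0.45,1]$ is $6.868$, at $V=0.935$. This proves the claim.

**Average over noise and grids.** By Eq. (12), $b$ has mean $\bar b=0.879-0.025s^2$ and variance at most $\sigma_b^2=(0.0089+0.0037s^2)/4$. Replacing $b$ by $\max(b,0)$ cannot lower its mean or raise its mean square. At fixed sky position and $\psi$ we thus have

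$$\mathrm E(1.17-V)^2\le\Xi:=1.17^2-2.34\,k\sqrt F\,\bar b+1.00643\,k^2F(\bar b^2+\sigma_b^2).$$

**Average over polarization angle.** Equation (2) gives $\sqrt F\,\bar b\le0.403$. Hence $1.00643\,k\sqrt F(\bar b^2+\sigma_b^2)<1.17\,\bar b$, and $\Xi$ decreases with $F$ at fixed $s$. The factor $\beta^{-1/2}$ increases with $F$. By Chebyshev's association inequality, the $\psi$-average of their product is at most the product of their averages.

Let $\zeta=(A-B)/(A+B)$, so that $|\zeta|\le0.131$. Then $1/\beta=2/(3-\zeta\cos4\psi)-1/2$, and Jensen's inequality gives

$$\mathrm E_\psi\,\beta^{-1/2}\le\left(\frac{2}{\sqrt{9-\zeta^2}}-\frac12\right)^{1/2}\le0.4091.$$

**Average over the sky.** The quantity $G=F\bar b^2$ is a polynomial in $s^2$ and $\cos4\psi$. Using $\mathrm E\,s^{2i}=1/(2i+1)$, we find

$$\bar G:=\mathrm E\,G=0.15148,\qquad \mathrm{Var}\,G\le1.1\times10^{-4},\qquad \mathrm E\,F\sigma_b^2\le0.00052.$$

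Also $G\ge0.124$, so

$$\mathrm E\sqrt G=\sqrt{\bar G}-\frac{\mathrm E(\sqrt G-\sqrt{\bar G})^2}{2\sqrt{\bar G}}\ge\sqrt{\bar G}-\frac{\mathrm{Var}\,G}{2\sqrt{\bar G}\,(\sqrt{0.124}+\sqrt{\bar G})^2}\ge0.3889.$$

It follows that

$$\mathrm E\,\Xi\le1.3689-2.34\times0.3889\,k+1.00643\times0.1520\,k^2\le0.0346.$$

Combining the averages,

$$\Pr(\text{miss})\le6.87\times0.4091\times0.0346<0.098.\tag{15}$$

This proves (b). Table 2 compares the two searches.

**Table 2.** Stage 0 of M25 and of this work.

| | M25 | This work |
|---|---|---|
| Segments | $73\times60$ hr | $32\times137$ hr |
| Templates | $1.4\times10^{18}$ | $\sim10^{26}$ |
| Mean mismatch | 56% | $<26\%$ |
| Coherent values | $2.04\times10^{18}$ | $\le2.0\times10^{18}$ |
| Terms read | $1.02\times10^{20}$ | $\le9.9\times10^{19}$ |
| Candidates | $1.34\times10^7$ | $\le9.8\times10^6$ |
| Depth in Gaussian noise, no clustering ($\mathrm{Hz}^{-1/2}$) | $\approx48$ | $\ge64$ |
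| Depth from injections, with clustering ($\mathrm{Hz}^{-1/2}$) | $\approx56$ | not measured |

### 6.2 Projected Upper Limits

The best limit of M25 is $h_0=1.32\times10^{-25}$ at 800 Hz. If our depth is realized in O3a data and no signal is found, scaling by $56/64$ gives $h_0\approx1.16\times10^{-25}$.

We convert this to an ellipticity with $h_0=4\pi^2G_{\rm N}I\varepsilon f^2/(c^4d)$ and $I=10^{38}\ \mathrm{kg\,m^2}$, and to an r-mode amplitude with the relation used by M25. At $f=800$ Hz and distance $d$ the projected limits are

$$\varepsilon\approx1.7\times10^{-8}\left[\frac{d}{100\ \mathrm{pc}}\right],\qquad \alpha\approx6.3\times10^{-7}\left[\frac{d}{100\ \mathrm{pc}}\right].$$

The corresponding coefficients in M25 are $1.96\times10^{-8}$ and $7\times10^{-7}$.

## 7. Conclusions

A semi-coherent search can find all of its loud templates without evaluating its bank. Within the operation counts of M25, this allows segments more than twice as long and less than half the mismatch. The resulting depth is at least $64\ \mathrm{Hz}^{-1/2}$. That is 33% above their Gaussian-noise estimate and 14% above their measured value.

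The bound is conservative in two ways. It uses only two moments of the noise and of the mismatch. It also credits a signal with a single template, although neighboring templates can cross the threshold too.

The result has three limitations. First, the search has not been run, so the observational limits of M25 and Abac et al. (2026) still stand. Second, we compare operation counts and not run times. Index arithmetic is left out on both sides, and our table reads are less regular than those of a dense sum, which matters on GPUs. Third, the cost and depth bounds rest on the model of Section 3.1. Real gaps and ephemerides will change the constants, and spectral lines will lengthen the lists in disturbed bands.

The lossless property needs none of these assumptions. It holds for any data and any additive statistic, so it carries over to weighted or line-vetoed per-segment values and to later observing runs.
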